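\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\Sc{\mathcal{S}}
\def\DS{\mathcal{DS}}
\def\crit{\mathrm{Crit}}
\def\dist{\mathrm{dist}}
\def\inte{\mathrm{int}\,}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ld{\underline{d}}
\def\ud{\overline{d}}

\begin{document}

\title{The complete dimension spectrum for multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transitive multimodal map and $\phi$ a H\"older potential with no equilibrium state of zero entropy. We compute the dimension spectrum of the equilibrium state at every $\alpha\in[0,\infty]$. Nothing is assumed about critical orbits or periodic points, and if $f$ is $C^\infty$ its critical points may be flat. The main step is to find, inside every small interval, branches of an inducing scheme which record its length and its measure. We also show that the condition on $\phi$ cannot be dropped, even for polynomials all of whose cycles are repelling.
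\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $I=[0,1]$, and let $B(x,r)$ be the closed ball in $I$ with centre $x$ and radius $r$. The \emph{lower} and \emph{upper pointwise dimensions} of $\mu$ at $x$ are
$$\ld_\mu(x):=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad \ud_\mu(x):=\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.$$
We write $d_\mu(x)$ when they agree. If $\mu=\mu_\phi$ is the equilibrium state of a potential $\phi$ for a map $f:I\to I$, then for $\alpha\in[0,\infty]$ we set
$$\K_\phi(\alpha):=\{x:d_{\mu_\phi}(x)=\alpha\},\qquad \DS_\phi(\alpha):=\dim_H\K_\phi(\alpha),$$
with $\dim_H\emptyset=0$. The multifractal formalism predicts that the \emph{dimension spectrum} $\DS_\phi$ is the Legendre transform of a function $T_\phi$ defined through the pressure. This is known for expanding maps \cite{PW,Hof} and for Markov maps with parabolic points \cite{JR}.

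For maps with critical points, Todd \cite[Theorem A]{T} considered the class $\F$ of transitive $C^3$ maps with non-flat critical points, no parabolic cycles, and $f^n(\crit)\cap f^m(\crit)=\emptyset$ for $n\ne m$. He assumed that
\begin{equation}\label{eq:grow}
|Df^n(f(c))|\to\infty\quad\text{for every critical point }c,
\end{equation}
and that $\sup\phi-\inf\phi<h_{top}(f)$. Counting only points with positive upper Lyapunov exponent, he proved the formula for $\alpha$ near $\dim_H\mu_\phi$ and, under faster growth, near the maximum of the spectrum. The strongest later result known to us is that of Iommi and Todd \cite[Theorem B]{IT}. For maps in $\F$ with negative Schwarzian derivative satisfying \eqref{eq:grow}, they count all points and require only $\sup\phi<P(\phi)$. Their formula covers the $\alpha$ which correspond to slopes of $T_\phi$ over an interval where $T_\phi$ is $C^1$ and strictly convex. They also show that the spectrum can have unbounded domain.

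Both papers use equilibrium states for the potentials $-t\log|Df|+q\phi$. This limits the range of $\alpha$, since such potentials can have phase transitions even for Collet-Eckmann quadratic maps \cite{CR}. In this paper we do without these equilibrium states and without the Koebe lemma. We obtain the whole spectrum, with no growth condition.

Our approach is closer to work on other spectra. Gelfert, Przytycki and Rams \cite{GPR} studied the Lyapunov spectrum through hyperbolic subsystems. Chung, Rivera-Letelier and Takahasi \cite{CRT} proved a large deviation principle for topologically exact maps with non-flat critical points, and their Uniform Scale Lemma is the model for Proposition~\ref{prop:see} below. Arima \cite{A} recently used horseshoes over a common base interval to study Birkhoff spectra of the same maps.

\subsection{Key definitions and main results}

Let $\G$ be the class of topologically transitive $C^1$ maps $f:I\to I$ whose critical set $\crit$ is finite, and which satisfy at least one of the following:
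\begin{itemize}
\item[(N)] $Df$ is H\"older, and for each $c\in\crit$ there is $\ell_c>1$ such that $|Df(x)|/|x-c|^{\ell_c-1}$ is bounded away from $0$ and $\infty$ near $c$;
\item[(S)] $f$ is $C^\infty$.
\end{itemize}
We call $y$ a \emph{regular preimage} of $x$ if $f^n(y)=x$ and $Df^n(y)\ne0$ for some $n\ge0$. The map is \emph{exceptional} if some periodic point has only finitely many regular preimages, as happens for $4x(1-x)$. This requires a preperiodic critical point, so the maps in $\F$ are non-exceptional members of $\G$.

For an invariant probability measure $\nu$, let $h_\nu$ be its entropy and $\lambda(\nu):=\int\log|Df|\,d\nu$. The \emph{pressure} is $P(\phi):=\sup_\nu\{h_\nu+\int\phi\,d\nu\}$, and the measures attaining it are the \emph{equilibrium states}. A continuous potential is \emph{hyperbolic} if it has no equilibrium state of zero entropy. Equivalently $\max_\nu\int\phi\,d\nu<P(\phi)$, or again $\sup S_n\phi<nP(\phi)$ for some $n$, where $S_n\phi:=\sum_{j<n}\phi\circ f^j$. The potentials in \cite{T} and \cite{IT} are hyperbolic. For $f\in\G$, a hyperbolic H\"older potential has a unique equilibrium state $\mu_\phi$; see Section~\ref{sec:maps}.

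We normalise so that $P(\phi)=0$. Let $\M^*$ be the set of ergodic measures of positive entropy. For $\nu\in\M^*$, Ruelle's inequality gives $0<h_\nu\le\lambda(\nu)$, and we put
$$\alpha(\nu):=\frac{-\int\phi\,d\nu}{\lambda(\nu)},\quad s(\nu):=\frac{h_\nu}{\lambda(\nu)},\quad \alpha_-:=\inf_{\nu\in\M^*}\alpha(\nu),\quad\alpha_+:=\sup_{\nu\in\M^*}\alpha(\nu).$$
For real $q$ and $\alpha$, define
$$T_\phi(q):=\sup_{\nu\in\M^*}\{s(\nu)-q\alpha(\nu)\},\qquad L_\phi(\alpha):=\inf_{q\in\R}\{T_\phi(q)+q\alpha\}.$$
Finally, set $L_\phi(\infty):=T_\phi(0)$, and write $\dim_P$ for packing dimension.

\begin{maintheorem}\label{thm:main}
Let $f\in\G$ and let $\phi$ be a hyperbolic H\"older potential with $P(\phi)=0$.
\begin{enumerate}[(a)]
\item For every real $\alpha\in[\alpha_-,\alpha_+]$, the set $\K_\phi(\alpha)$ is non-empty and
$$\dim_H\K_\phi(\alpha)=\dim_P\K_\phi(\alpha)=L_\phi(\alpha).$$
If $\alpha_-<\alpha<\alpha_+$, this equals $\sup\{s(\nu):\nu\in\M^*,\ \nu(\K_\phi(\alpha))=1\}$.
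\item We have $\alpha_-\le\ld_{\mu_\phi}(x)\le\ud_{\mu_\phi}(x)\le\alpha_+$ for all but finitely many $x$, and for all $x$ if $f$ is not exceptional.
\item If $\alpha_+=\infty$ then $\dim_H\K_\phi(\infty)=1$.
\item If $\alpha_-\le\alpha<\beta\le\alpha_+$ then
$$\dim_H\{x:\ld_{\mu_\phi}(x)=\alpha,\ \ud_{\mu_\phi}(x)=\beta\}=\min\{L_\phi(\alpha),L_\phi(\beta)\}.$$
\item If $f$ is not exceptional then, with $\inf\emptyset=\infty$,
$$T_\phi(q)=\inf\{t\in\R:P(-t\log|Df|+q\phi)\le0\}.$$
\end{enumerate}
\end{maintheorem}

We will see that $L_\phi=-\infty$ on $\R\setminus[\alpha_-,\alpha_+]$, so in particular
\begin{equation}\label{eq:formula}
\DS_\phi(\alpha)=\max\{L_\phi(\alpha),0\}\quad\text{for all }\alpha\in[0,\infty).
\end{equation}
By (e), for $f\in\F$ our $T_\phi$ is the function used in \cite{T,IT}. For exceptional maps some periodic measures must be left out, as in the hidden pressure of Makarov and Smirnov \cite{MaSm}. For example, the measure of maximal entropy of $4x(1-x)$ has pointwise dimension $1/2$ at $0$ and $1$, and dimension $1$ elsewhere.

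Li and Rivera-Letelier \cite[Theorem A]{LR2} proved that every H\"older potential is hyperbolic for the maps in the next statement. So under \eqref{eq:grow} no condition on the size of $\phi$ remains.

\begin{maincorollary}
Let $f$ be a topologically exact $C^3$ map which near each critical point has the form $f(c)\pm|g_c|^{\ell_c}$, with $g_c$ a $C^3$ diffeomorphism. Suppose that all cycles are hyperbolic repelling and that \eqref{eq:grow} holds. Then the conclusions of Theorem~\ref{thm:main} hold for every H\"older potential with $P(\phi)=0$.
\end{maincorollary}

One might hope that \eqref{eq:formula} holds for every $f\in\F$ and every H\"older potential. This is false.

\begin{maintheorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Let $f\in\G$, and let $\phi$ be a H\"older potential with $P(\phi)=0$ and an equilibrium state $\nu$ of zero entropy. For every $t\ge1$ we have $P(t\phi)=0$, and $\nu$ is an equilibrium state for $t\phi$. The dimension spectrum of $\nu$ equals $\max\{L_{t\phi},0\}$ on $[0,\infty)$ for at most one such $t$.
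\item Let $f\in\F$ be the Fibonacci polynomial of sufficiently large even degree, restricted to its core, and let $c$ be its critical point. There are $\gamma,t_0>0$ such that for $t\ge t_0$ the H\"older potential $-t\,\dist(\cdot,\omega(c))^\gamma$ has zero pressure and a unique equilibrium state, whose entropy is zero. Hence \eqref{eq:formula} fails for all but at most one of these potentials.
\end{enumerate}
\end{maintheorem}

Hyperbolicity is an open condition. So the hyperbolic potentials form exactly the interior of the set of H\"older potentials for which, after normalisation, every equilibrium state satisfies \eqref{eq:formula}. Part (b) also confirms the suggestion in \cite{LR2} that Fibonacci maps could have a phase transition for H\"older potentials despite having no neutral cycle. See \cite{BL} for a related symbolic result.

\begin{remark}
Two questions are not addressed here. We add nothing to the results of \cite{T,IT} on the smoothness of $T_\phi$ or on equilibrium states for $-t\log|Df|+q\phi$. Also, if a potential has equilibrium states of both zero and positive entropy, we do not compute the spectrum of the latter.
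\end{remark}

\section{The maps, the measures and the branches}\label{sec:maps}

\subsection{Reductions}
Recall that $f$ is \emph{topologically exact} if every non-degenerate interval is mapped onto $I$ by some iterate. If a transitive piecewise monotone map is not exact, then it exchanges two intervals $I_1=[0,z]$ and $I_2=[z,1]$, and each $f^2|_{I_i}$ is exact \cite[Theorem 2.19, Proposition 2.34]{Ru}. In that case the fixed point $z$ has no regular preimage outside $\{0,z,1\}$, so $f$ is exceptional.

After rescaling, these maps $f^2|_{I_i}$ lie in $\G$, and for them $S_2\phi$ is hyperbolic with zero pressure. The map $\nu\mapsto2\nu|_{I_i}$ is a bijection between the ergodic measures of positive entropy of $f$ and those of $f^2|_{I_i}$, and it preserves $\alpha(\nu)$ and $s(\nu)$. The measure $\mu_\phi$ is the average of the two equilibrium states. So Theorem~\ref{thm:main} for the maps $f^2|_{I_i}$ implies it for $f$.

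Replacing $\phi$ by $\frac1nS_n\phi$ does not change its integral against any invariant measure. We therefore assume, until the end of Section~\ref{sec:proof}, that $f\in\G$ is exact and that there are $a>0$ and $b\ge1$ with
$$P(\phi)=0,\qquad -b\le\phi\le-a,\qquad |Df|\le e^b.$$

The next result is due to Li and Rivera-Letelier \cite{LR1}, building on Keller \cite{Ke}. In the appendix we derive the bounds on the density from their statement.

\begin{proposition}\label{prop:conf}
There is a unique equilibrium state $\mu=\mu_\phi$. There is a non-atomic probability measure $m$ of full support such that $m(f(A))=\int_Ae^{-\phi}\,dm$ whenever $f$ is injective on the Borel set $A$. Moreover $\mu\ll m$, with density bounded away from $0$ and $\infty$.
\end{proposition}

From now on we write $\ld,\ud,d$ for the pointwise dimensions of $\mu$. Apart from Proposition~\ref{prop:conf}, conditions (N) and (S) enter only through the following lemma, which is also proved in the appendix.

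\begin{lemma}\label{lem:reg}
For every $\eta\in(0,1)$ there is $C_\eta\ge1$ such that:
\begin{enumerate}[(i)]
\item if $J$ is a closed interval and $M=\sup_J|Df|$, then $|f(J)|\ge C_\eta^{-1}(e^{-b}M)^\eta M|J|$;
\item for each integer $k\ge1$, the set $\{|Df|\ge e^{b-k}\}$ is covered by a family $\mathcal J_k$ of at most $C_\eta e^{\eta k}$ closed intervals, on each of which $0<\sup|Df|\le C_\eta\inf|Df|$.
\end{enumerate}
\end{lemma}

Subintervals of $I$ are non-degenerate, except that members of a cover may be points.

\subsection{Inducing schemes}
Given a closed interval $X$, a \emph{branch of time $\tau\ge1$} is a closed interval $W$ with $f^\tau(W)=X$ and $Df^\tau\ne0$ on $W$. If $W'\subset X$ is a branch of time $\tau'$, then the \emph{composition} $(f^\tau|_W)^{-1}(W')$ is a branch of time $\tau+\tau'$. Two branches of the same time $\tau$ which meet must coincide, since $f^\tau$ is injective on their union.

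\begin{lemma}\label{lem:base}
There is a closed interval $X\subset(0,1)$ whose interior contains two disjoint branches $X_0,X_1$ of the same time $\tau_0$. For this $X$, every interval contains a branch.
\end{lemma}

\begin{proof}
If $f^n(J)$ contains a closed interval $Y$, then some closed subinterval of $J$ is mapped onto $Y$ by $f^n$. The map is a diffeomorphism if $Y$ contains no critical value of $f^n$.

Choose $p$ so that $f^p$ maps two disjoint closed intervals onto $I$. Then $f^{pk}$ maps $2^k$ disjoint closed intervals onto $I$. Let $C_k$ consist of $0$, $1$ and the critical values of $f^{pk}$, so that $\#C_k\le pk\#\crit+2$. For large $k$ we have $2^k>2\#C_k$, so two of these intervals lie in one component of $I\setminus C_k$. Take for $X$ a closed interval in that component containing both in its interior. Each of the two then contains a branch of time $pk$.

By composition, $X$ contains arbitrarily many disjoint branches. Given $J$, choose $n$ with $f^n(J)=I$, and pull back into $J$ a branch containing no critical value of $f^n$.
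\end{proof}

We fix this $X$. A \emph{scheme} is a finite family $\Sc$ of at least two disjoint branches in $\inte X$, all of the same time $\tau$. By exactness, no interval stays in $X$ under all iterates of $f^\tau$. Hence $f^\tau$, on the set of points which never leave the branches of $\Sc$, is conjugate to a full shift. A probability vector $(p_W)_{W\in\Sc}$ which is not a point mass gives a Bernoulli measure $\hat\nu$ on this set. The measure $\nu=\frac1\tau\sum_{j<\tau}f^j_*\hat\nu$ belongs to $\M^*$, and
\begin{equation}\label{eq:abramov}
\tau h_\nu=-\sum p_W\log p_W,\quad \tau\lambda(\nu)=\int\log|Df^\tau|\,d\hat\nu,\quad \tau\!\int\phi\,d\nu=\int S_\tau\phi\,d\hat\nu.
\end{equation}

\subsection{Method of proof}
In Section~\ref{sec:see} we show that every small interval $B$ contains branches on which $|Df^\tau|$ is roughly $1/|B|$ and $e^{S_\tau\phi}$ is roughly $\mu(B)$. So a collection of disjoint balls of similar radius and measure can be replaced by a scheme, whether or not the scheme contains their centres. In Section~\ref{sec:range} this gives the upper bounds and identifies them with $L_\phi$. In Section~\ref{sec:proof} we compose schemes to get the lower bounds. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

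\section{Inducing schemes see every small interval}\label{sec:see}

For $\delta\in(0,1)$ and a closed interval $B$ with $|B|<\delta$, let
$$n_\delta(B):=\min\{n:|f^n(B)|\ge\delta\}.$$
This is finite by exactness, and it is at least $b^{-1}\log(\delta/|B|)$.

\begin{lemma}\label{lem:escape}
For every $\eps\in(0,1)$ there is $\delta_0\in(0,1)$ with the following property. If $\delta\le\delta_0$, if $B$ is short enough in terms of $\eps$ and $\delta$, and if $n=n_\delta(B)$, then:
\begin{enumerate}[(a)]
\item $|B|\sup_B|Df^n|\le e^{\eps n}$;
\item $\{x\in B:|Df^n(x)|\ge e^{-n}\}$ is covered by at most $e^{\eps n}$ closed intervals $V\subset B$, each satisfying $0<\sup_V|Df^n|\le e^{\eps n}\inf_V|Df^n|$;
\item $|\log\mu(B)-S_n\phi(x)|\le\eps n$ for all $x\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\eps/(12b)$, $C=C_\eta$ and $N=\#\crit+1$. Choose $\theta\in(0,1)$ with $\theta\log(eCN/\eta)\le\eps/2$. Choose $\delta_0$ so that on any interval shorter than $\delta_0$ the oscillation of $\phi$ is at most $\theta$, and
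$$\sup|Df|>e^{b-b/\theta}\quad\text{implies}\quad\inf|Df|\ge e^{-\theta}\sup|Df|.$$
Write $B_j=f^j(B)$ and $M_j=\sup_{B_j}|Df|$. Call $j\in\{0,\dots,n-1\}$ \emph{slow} if $M_j\le e^{b-b/\theta}$. Since $\prod_{j<n}M_j\ge|B_n|/|B|\ge1$, we have
\begin{equation}\label{eq:budget}
\sum_{j<n}(b-\log M_j)\le bn.
\end{equation}
All terms are non-negative, so there are at most $\theta n$ slow times.

(a) If $j$ is not slow then $|B_{j+1}|\ge e^{-\theta}M_j|B_j|$. At slow times we use Lemma~\ref{lem:reg}(i). Together with \eqref{eq:budget}, this gives
$$1\ge|B_n|\ge(eC)^{-\theta n}e^{-\eta bn}|B|\prod_{j<n}M_j\ge e^{-\eps n}|B|\sup_B|Df^n|.$$

(b) Let $x\in B$ satisfy $|Df^n(x)|\ge e^{-n}$. For slow $j$, put $k_j=\lceil b-\log|Df(f^j(x))|\rceil\ge1$. Then $\sum k_j\le(b+1+\theta)n\le3bn$, and $f^j(x)$ lies in some $J_j\in\mathcal J_{k_j}$. The number of possible sequences $(k_j,J_j)_{j\text{ slow}}$ is at most
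$$\sum_{\sum k_j\le3bn}\ \prod_{j\text{ slow}}Ce^{\eta k_j}\le e^{6\eta bn}\prod_{j\text{ slow}}\sum_{k\ge1}Ce^{-\eta k}\le e^{6\eta bn}(C/\eta)^{\theta n}\le e^{\eps n}.$$
For each sequence which occurs, let $V=\{y\in B:f^j(y)\in J_j\text{ for all slow }j\}$. By induction on $i$, the conditions with $j<i$ define a closed interval on which $Df^i\ne0$. So $V$ is a closed interval, and the distortion of $f^n$ on it is at most $(eC)^{\theta n}\le e^{\eps n}$.

(c) By conformality, $m(B_{j+1})\le\int_{B_j}e^{-\phi}\,dm\le Nm(B_{j+1})$, and the first inequality is an equality when $j$ is not slow. Hence for $x\in B$,
$$|\log m(B)-\log m(B_n)-S_n\phi(x)|\le\theta n\log(eN)\le\eps n/2.$$
As $m$ has full support, $m(B_n)$ is bounded below in terms of $\delta$. Since $\mu$ and $m$ are comparable, (c) follows once $n$ is large.
\end{proof}

\begin{proposition}\label{prop:see}
Let $\eps>0$. Every sufficiently short closed interval $B$ contains two disjoint branches of a common time $\tau\le\frac4a|\log\mu(B)|$, on both of which
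$$\big|\log|Df^\tau|+\log|B|\big|\le\eps|\log\mu(B)|,\qquad|S_\tau\phi-\log\mu(B)|\le\eps|\log\mu(B)|.$$
\end{proposition}

\begin{proof}
Let $b_0\ge b\tau_0$ be an upper bound for $|\log|Df^{\tau_0}||$ on $X_0\cup X_1$. Fix
$$0<\eps'<\min\left\{\frac a2,\ \frac1{4b_0},\ \frac{a\eps}{10b_0}\right\}.$$
Apply Lemma~\ref{lem:escape} with $\eps'$ and $\delta=\delta_0$, and let $n=n_\delta(B)$. By Lemma~\ref{lem:base}, there is a finite collection of branches such that every interval of length at least $\delta$ contains one of them. Take one inside $f^n(B)$, and compose it with all words in $X_0,X_1$ of length $\lceil\eps'n/\log2\rceil+2$. This gives at least $4e^{\eps'n}$ disjoint branches $Y\subset f^n(B)$ of a common time $t$. Since $1/\log2<2$, for large $n$ they satisfy
$$bt\le2b_0\eps'n,\qquad\sup_Y\big|\log|Df^t|\big|\le2b_0\eps'n,\qquad|Y|\ge e^{-2b_0\eps'n}>e^{-n}.$$

Consider the intervals $V$ of Lemma~\ref{lem:escape}(b). Their images $f^n(V)$ have at most $2e^{\eps'n}$ endpoints in total, so at least two of the branches $Y$ contain none of these. The part of $f^n(B)$ not covered by the images lies in $f^n(\{|Df^n|<e^{-n}\})$, so it has Lebesgue measure at most $e^{-n}$. Each of our two branches $Y$ therefore meets some $f^n(V)$, and hence lies inside it.

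The corresponding intervals $W=(f^n|_V)^{-1}(Y)$ are two disjoint branches in $B$, of time $\tau=n+t\le2n$. At some point of $W$ we have $|Df^n|=|Y|/|W|\ge|Y|/|B|$. By Lemma~\ref{lem:escape}(a) and (b),
$$e^{-(1+2b_0)\eps'n}\le|B|\,|Df^n|\le e^{\eps'n}\quad\text{on }W.$$
Using also Lemma~\ref{lem:escape}(c), both quantities to be estimated are at most $5b_0\eps'n$ on $W$. Finally, Lemma~\ref{lem:escape}(c) gives $|\log\mu(B)|\ge(a-\eps')n\ge an/2$, and the proposition follows from the choice of $\eps'$.
\end{proof}

Lemma~\ref{lem:escape} also gives the pointwise dimension at typical points of any ergodic measure. The first assertion below goes back to Przytycki \cite{Pr}. We extend the definition of $\alpha(\nu)$ to all ergodic measures, with $\alpha(\nu)=\infty$ when $\lambda(\nu)=0$.

\begin{lemma}\label{lem:typical}
If $\nu$ is ergodic, then $\lambda(\nu)\ge0$ and $d(x)=\alpha(\nu)$ for $\nu$-a.e.\ $x$. If $\nu\in\M^*$, then $\dim_H\K_\phi(\alpha(\nu))\ge s(\nu)$.
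\end{lemma}

\begin{proof}
For rational $\kappa>0$, let $\lambda_\kappa=\int\log(|Df|+\kappa)\,d\nu$. This decreases to $\lambda(\nu)$ as $\kappa\to0$. Given $\eps$ and $\kappa$, take $\delta\le\delta_0$ so small that $Df$ oscillates by at most $\kappa$ on intervals of length $\delta$. Let $x$ be $\nu$-typical, $B=B(x,r)$ and $n=n_\delta(B)$. Then
$$\delta\le2r\prod_{j<n}\big(|Df(f^j(x))|+\kappa\big).$$
By Birkhoff's theorem, $0\le\limsup_{r\to0}|\log r|/n\le\lambda_\kappa$, and so $\lambda(\nu)\ge0$. Lemma~\ref{lem:escape}(a) and (c) give
$$\liminf_{r\to0}\frac{|\log r|}n\ge\lambda(\nu)-\eps,\qquad\limsup_{r\to0}\left|\frac{\log\mu(B)}n-\int\phi\,d\nu\right|\le\eps.$$
Letting $\eps,\kappa\to0$, we get $d(x)=\alpha(\nu)$.

Now let $\nu\in\M^*$. The ball $B$ lies in $B_{n,\delta}(x):=\{y:|f^j(y)-f^j(x)|<\delta\text{ for }0\le j<n\}$. The Brin-Katok theorem \cite{BK} states that
$$\lim_{\delta\to0}\liminf_{n\to\infty}-\tfrac1n\log\nu(B_{n,\delta}(x))=h_\nu\quad\text{for $\nu$-a.e. }x.$$
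Hence $\ld_\nu(x)\ge h_\nu/\lambda_\kappa$ almost everywhere, for every $\kappa$. The mass distribution principle finishes the proof.
\end{proof}

\section{The range of parameters}\label{sec:range}

A scheme $\Sc$ of time $\tau$ is an \emph{$(\alpha,s,\eps)$-scheme of size $u>0$} if $\#\Sc\ge e^{(s-\eps)u}$ and, on all its branches,
$$\big|\log|Df^\tau|-u\big|\le\eps u,\qquad|S_\tau\phi+\alpha u|\le\eps u.$$
Let $\Gamma$ be the set of $(\alpha,s)\in[0,\infty)^2$ for which an $(\alpha,s,\eps)$-scheme exists for every $\eps>0$. If $(\alpha,s)\in\Gamma$ and $0\le s'\le s$, then $(\alpha,s')\in\Gamma$. We will compare $\Gamma$ with
$$\Gamma':=\overline{\{(\alpha(\nu),s):\nu\in\M^*,\ 0\le s\le s(\nu)\}}\subset\R\times[0,1].$$

\begin{lemma}\label{lem:convex}
The set $\Gamma$ is closed, convex and contained in $\Gamma'$.
\end{lemma}

\begin{proof}
An $(\alpha',s',\eps)$-scheme is an $(\alpha,s,2\eps)$-scheme if $|\alpha-\alpha'|,|s-s'|\le\eps$. So $\Gamma$ is closed.

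Take an $(\alpha,s,\eps)$-scheme of size $u$ and an $(\alpha',s',\eps)$-scheme of size $u'$. Composing $i$ copies of the first with $j$ copies of the second gives a scheme of size $iu+ju'$ with the same $\eps$. Its parameters are the average of $(\alpha,s)$ and $(\alpha',s')$ with weights $iu$ and $ju'$. These averages are dense in the segment joining the two points, so $\Gamma$ is convex.

For $\eps<1$, the uniform vector on an $(\alpha,s,\eps)$-scheme gives, by \eqref{eq:abramov}, a measure $\nu\in\M^*$ with
\begin{equation}\label{eq:uniform}
\frac{\alpha-\eps}{1+\eps}\le\alpha(\nu)\le\frac{\alpha+\eps}{1-\eps},\qquad s(\nu)\ge\frac{s-\eps}{1+\eps}.
\end{equation}
Hence $\Gamma\subset\Gamma'$.
\end{proof}

For $\alpha\in\R$, let $G(\alpha):=\max\{s:(\alpha,s)\in\Gamma\}$, with $\max\emptyset=-\infty$. By Lemma~\ref{lem:convex}, $G$ is concave and upper semicontinuous. For a non-empty compact set $J\subset[0,\infty)$, put $G_J:=\max_JG$ and
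$$Z(J,r):=\left\{x:B(x,r)\subset\inte X,\ \frac{\log\mu(B(x,r))}{\log r}\in J\right\}.$$

\begin{lemma}\label{lem:cover}
If $s\ge0$ and $s>G_J$, then for all small $r$ the set $Z(J,r)$ is covered by fewer than $r^{-s}$ balls of radius $2r$.
\end{lemma}

\begin{proof}
Suppose not. Then for a sequence of radii $r\to0$, a maximal disjoint family of balls of radius $r$ centred in $Z(J,r)$ has at least $r^{-s}$ members. Put $u=-\log r$, and cut the convex hull of $J$ into $\lceil u\rceil$ equal parts. After passing to a subsequence, we find $\alpha\in J$ and, for each $r$, at least $e^{su}/\lceil u\rceil$ disjoint balls $B\subset\inte X$ with $\log\mu(B)=-(\alpha+o(1))u$ uniformly.

Given $\eps>0$, apply Proposition~\ref{prop:see} with $\eps/(2\alpha+2)$ to each of these balls. The times $\tau$ take $O(u)$ values. For small $r$, the branches with the most frequent time form an $(\alpha,s,\eps)$-scheme of size $u$. Thus $(\alpha,s)\in\Gamma$, contradicting $s>G_J$.
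\end{proof}

Let $E$ be the set of points with no regular preimage in $\inte X$. If $f^p(\inte X)=I$, then $E$ consists of critical values of $f^p$, so it is finite. Write $A(x):=[\ld(x),\ud(x)]$.

\begin{proposition}\label{prop:upper}
Let $J\subset[0,\infty)$ be compact and non-empty. If $G_J=-\infty$, then $A(x)\cap J=\emptyset$ for all $x\notin E$. Otherwise,
$$\dim_H\{x:A(x)\cap J\ne\emptyset\}\le G_J,\qquad\dim_P\{x:A(x)\subset J\}\le G_J.$$
If $\alpha_+<\infty$, then $\K_\phi(\infty)\subset E$.
\end{proposition}

\begin{proof}
Let $y\in\inte X$ and $Df^n(y)\ne0$. Then $f^n$ is a diffeomorphism between neighbourhoods of $y$ and $f^n(y)$, and by Proposition~\ref{prop:conf} it changes $\mu$ by a bounded factor. So $A(f^n(y))=A(y)$. Since each $f^n$ is Lipschitz, it is enough to consider points $x\in\inte X$.

The sequence $\rho_k=\log\mu(B(x,2^{-k}))/\log2^{-k}$ has lower limit $\ld(x)$ and upper limit $\ud(x)$, and $\rho_{k+1}\ge\frac k{k+1}\rho_k$. It therefore accumulates at every point of $A(x)$.

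Let $s\ge0$ with $s>G_J$. By upper semicontinuity, $J$ has a compact neighbourhood $J'$ in $[0,\infty)$ with $G_{J'}<s$. If $A(x)$ meets $J$, then $x\in Z(J',2^{-k})$ for infinitely many $k$. By Lemma~\ref{lem:cover}, the set of such $x$ has Hausdorff dimension at most $s$. If $G_J=-\infty$ we may take $s=0$, and this set is empty. If $A(x)\subset J$, then $x\in\bigcap_{k\ge k_0}Z(J',2^{-k})$ for some $k_0$. Each of these intersections has upper box dimension at most $s$, which gives the bound on packing dimension.

Finally, suppose that $d(x)=\infty$, and let $\eps\in(0,1)$. A small ball $B$ around $x$ satisfies $-\log|B|\le\eps v$, where $v=|\log\mu(B)|$. Proposition~\ref{prop:see} gives a scheme with two branches, on which $\log|Df^\tau|\le2\eps v$ and $S_\tau\phi\le-(1-\eps)v$. By \eqref{eq:abramov}, $\alpha_+\ge(1-\eps)/(2\eps)$. Hence $\alpha_+=\infty$.
\end{proof}

\begin{proposition}\label{prop:legendre}
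We have $\Gamma=\Gamma'$ and $G=L_\phi$ on $\R$. This function is finite exactly on $[\alpha_-,\alpha_+]\cap\R$. If $\alpha_+=\infty$, then $L_\phi(\alpha)\to T_\phi(0)$ as $\alpha\to\infty$.
\end{proposition}

\begin{proof}
For $\nu\in\M^*$, Lemma~\ref{lem:typical} and Proposition~\ref{prop:upper} give
$$0<s(\nu)\le\dim_H\K_\phi(\alpha(\nu))\le G(\alpha(\nu)).$$
With Lemma~\ref{lem:convex}, this shows that $\Gamma=\Gamma'$. The projection of $\Gamma$ to the first coordinate is closed and convex, so it is $[\alpha_-,\alpha_+]\cap\R$. Moreover,
$$\sup_{\alpha\in\R}\{G(\alpha)-q\alpha\}=\sup_{(\alpha,s)\in\Gamma'}\{s-q\alpha\}=T_\phi(q).$$
Since $G$ is concave and upper semicontinuous, Fenchel-Moreau duality gives $G=L_\phi$. If $\alpha_+=\infty$, then $G$ is concave and non-negative on a half-line. So it is non-decreasing there, with limit $\sup G=T_\phi(0)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

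For the lower bounds we join together a sequence of expanding subsystems, in the manner of \cite{BS,GPR}.

\begin{proposition}\label{prop:lower}
Let $\alpha_-\le\alpha\le\beta\le\alpha_+$, infinite values being allowed. The set $\{x:\ld(x)=\alpha,\ \ud(x)=\beta\}$ is non-empty, and its Hausdorff dimension is at least $s:=\min\{L_\phi(\alpha),L_\phi(\beta)\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:legendre}, there are $(\alpha_k,s_k)\in\Gamma$ tending to $(\alpha,L_\phi(\alpha))$ along odd $k$ and to $(\beta,L_\phi(\beta))$ along even $k$. Let $\Sc_k$ be an $(\alpha_k,s_k,2^{-k})$-scheme of size $u_k$. Let $\gamma_k>0$ be the distance from its branches to $\partial X$. Choose integers $n_k$ inductively with
\begin{equation}\label{eq:repeat}
n_ku_k\ge k\Big(1+u_{k+1}+|\log\gamma_{k+1}|+\sum_{i<k}n_i(1+\alpha_i)u_i\Big).
\end{equation}
Let $k(1),k(2),\dots$ be the non-decreasing sequence in which each $k\ge1$ occurs $n_k$ times, and put
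$$U_j=\sum_{i\le j}u_{k(i)},\qquad V_j=\sum_{i\le j}\alpha_{k(i)}u_{k(i)}.$$
By \eqref{eq:repeat}, $U_j\to\infty$ and $u_{k(j+1)}+|\log\gamma_{k(j+1)}|=o(U_j)$. At the last $j$ with $k(j)=k$, we have $V_j/U_j=(\alpha_k+O(1/k))/(1+O(1/k))$. Between consecutive such indices $V_j/U_j$ is monotone. So its lower limit is $\alpha$ and its upper limit is $\beta$.

Call the branches of the composition of $\Sc_{k(1)},\dots,\Sc_{k(j)}$ the \emph{$j$-cylinders}, and let $\tau_j$ be their time. Let $Z$ be the non-empty compact set of points $x$ which lie in a $j$-cylinder $Z_j(x)$ for every $j$. On $j$-cylinders we have, uniformly,
\begin{equation}\label{eq:cyl}
\log|Df^{\tau_j}|=U_j+o(U_j),\qquad S_{\tau_j}\phi=-V_j+o(U_j).
\end{equation}
By Proposition~\ref{prop:conf}, $\log\mu(Z_j(x))=-V_j+o(U_j)$. For $x\in Z$, the point $f^{\tau_j}(x)$ is at distance at least $\gamma_{k(j+1)}$ from $\partial X$. So there are radii $r_j^\pm$ with
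$$B(x,r_j^-)\subset Z_j(x)\subset B(x,r_j^+),\qquad-\log r_j^\pm=U_j+o(U_j).$$
The radii $r_j^+$ show that $\ld(x)\le\alpha$, and the radii $r_j^-$ show that $\ud(x)\ge\beta$.

For small $r$, let $j$ be the largest index with $r\le r_j^-$, and let $j'$ be the smallest with $r_{j'}^+\le r$. Then $Z_{j'}(x)\subset B(x,r)\subset Z_j(x)$. Since $U_{i+1}/U_i\to1$, both $U_j$ and $U_{j'}$ are asymptotic to $|\log r|$. It follows that $\ld(x)\ge\alpha$ and $\ud(x)\le\beta$.

Let $\zeta$ be the probability measure on $Z$ which, for each $j$, gives equal mass to all $j$-cylinders. With $r$ and $j$ as above,
$$\log\zeta(B(x,r))\le-\sum_{i\le j}\big(s_{k(i)}-2^{-k(i)}\big)u_{k(i)}\le-(s-o(1))|\log r|.$$
By the mass distribution principle, $\dim_HZ\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Parts (a) and (d).} The dimension formulas follow from Propositions~\ref{prop:legendre} and \ref{prop:lower}, together with Proposition~\ref{prop:upper} for $J=\{\alpha\}$ and $J=\{\beta\}$. When $\beta=\infty$ only $J=\{\alpha\}$ is needed, because $L_\phi(\alpha)\le T_\phi(0)$.

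We turn to the last assertion of (a). By Lemma~\ref{lem:typical}, $\nu(\K_\phi(\alpha))=1$ is equivalent to $\alpha(\nu)=\alpha$, and it implies $s(\nu)\le L_\phi(\alpha)$. Conversely, take $\alpha_-<\alpha_0<\alpha<\alpha_1<\alpha_+$ and $s=\min\{G(\alpha_0),G(\alpha_1)\}$. For $i=0,1$, let $\Sc_i$ be an $(\alpha_i,s,\eps)$-scheme of size $u_i$. By composing each with itself we may assume that their times are equal, so that $\Sc_0\cup\Sc_1$ is a scheme.

Let $p_i$ be the uniform vector on $\Sc_i$. For $t\in[0,1]$, let $\nu_t\in\M^*$ be the measure given by $(1-t)p_0+tp_1$, and let $u_t=(1-t)u_0+tu_1$. By \eqref{eq:abramov} and concavity of entropy, $\tau h_{\nu_t}\ge(s-\eps)u_t$ and $\tau\lambda(\nu_t)\le(1+\eps)u_t$. Hence $s(\nu_t)\ge(s-\eps)/(1+\eps)$. For small $\eps$, \eqref{eq:uniform} gives $\alpha(\nu_0)<\alpha<\alpha(\nu_1)$, so by continuity $\alpha(\nu_t)=\alpha$ for some $t$. Now let $\eps\to0$ and $\alpha_0,\alpha_1\to\alpha$, and use the continuity of the concave function $G$ at $\alpha$.

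\textbf{Part (b).} For $x\notin E$, this is contained in Propositions~\ref{prop:upper} and \ref{prop:legendre}. By invariance, $\mu(B(y,r))\le\mu(B(f(y),e^br))$ for every $y$, so $\ld$ and $\ud$ do not increase along orbits. Every $x$ has an iterated preimage in $\inte X$, which is disjoint from $E$, so $\ud(x)\le\alpha_+$. Likewise $\ld(x)\ge\alpha_-$, unless the forward orbit of $x$ stays in $E$. In that case $E$ contains a periodic point. All regular preimages of this point lie in the finite set $E$, so $f$ is exceptional.

\textbf{Part (c).} If $T_\phi(0)=1$, apply Proposition~\ref{prop:lower} with $\alpha=\beta=\infty$. Suppose that $T_\phi(0)<1$. Proposition~\ref{prop:upper}, with $J=[0,k]$ for $k\ge1$, shows that $I\setminus\K_\phi(\infty)$ has Hausdorff dimension at most $T_\phi(0)$. So $\K_\phi(\infty)$ has full Lebesgue measure.

\textbf{Part (e).} By ergodic decomposition, $P(-t\log|Df|+q\phi)\le0$ means that
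\begin{equation}\label{eq:free}
h_\nu-t\lambda(\nu)+q\int\phi\,d\nu\le0
\end{equation}
for all ergodic $\nu$. On the other hand, $t\ge T_\phi(q)$ means that \eqref{eq:free} holds on $\M^*$. So let $t\ge T_\phi(q)$ be real, and let $\nu$ be ergodic with zero entropy. By (b) and Lemma~\ref{lem:typical}, $\alpha(\nu)\in[\alpha_-,\alpha_+]$. If $\lambda(\nu)>0$, then $-q\alpha(\nu)\le T_\phi(q)\le t$, which is \eqref{eq:free}. If $\lambda(\nu)=0$, then $\alpha_+=\infty$. Since $T_\phi(q)$ is finite, this forces $q\ge0$, and \eqref{eq:free} holds again.
\end{proof}

\begin{remark}
For finite $\alpha$, \eqref{eq:cyl} shows that the points of $Z$ have upper Lyapunov exponent at least $a/\alpha$. So the restricted spectrum $\widetilde{\DS}_\phi$ of \cite{T} also satisfies \eqref{eq:formula}.
\end{remark}

\section{Equilibrium states of zero entropy}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
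We have $\int\phi\,d\nu=0$, and $\int\phi\,d\nu'\le-h_{\nu'}\le0$ for every invariant $\nu'$. So for $t\ge1$, $P(t\phi)=0$ and $\nu$ is an equilibrium state for $t\phi$. From the definitions, $L_{t\phi}(\alpha)=L_\phi(\alpha/t)$.

Fix $\nu_0\in\M^*$ and let $s=s(\nu_0)>0$. Then $L_\phi(\alpha(\nu_0))\ge s$, while $L_\phi(\alpha)\le T_\phi(1)+\alpha\le\alpha$ for all $\alpha$. So $\beta:=\inf\{\alpha:L_\phi(\alpha)\ge s\}$ is positive and finite. If the spectrum of $\nu$ is $\max\{L_{t\phi},0\}$, then
$$t\beta=\inf\big\{\alpha:\dim_H\{x:d_\nu(x)=\alpha\}\ge s\big\},$$
and this determines $t$.
\end{proof}

For part (b) we need two lemmas. The first gives a general source of non-hyperbolic potentials.

\begin{lemma}\label{lem:freeze}
Let $f\in\G$ be $C^2$, and let $Y$ be a non-empty compact set with $f(Y)\subset Y$. Suppose that there are $A,\sigma\ge1$ such that $|Df^n|\le An^\sigma$ on $Y$ for all $n\ge1$. Then there are $\gamma\in(0,1)$ and $C>0$ such that every ergodic $\nu$ satisfies
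$$\lambda(\nu)\le C\int\dist(x,Y)^\gamma\,d\nu(x).$$
\end{lemma}

\begin{proof}
Put $P_n=An^\sigma$ and $K=\sup|D^2f|$. Let $J$ be an interval containing a point $z\in Y$, with $4KnP_n^2|J|\le1$. We claim that $|Df^j|\le2P_n$ on $J$ for $0\le j\le n$. Indeed, for $y\in J$,
$$Df^j(y)-Df^j(z)=\sum_{i<j}Df^i(y)\big[Df(f^i(y))-Df(f^i(z))\big]Df^{j-i-1}(f^{i+1}(z)).$$
By induction on $j$, each term has modulus at most $2P_n\cdot2KP_n|J|\cdot P_n\le P_n/n$. This proves the claim.

Let $\rho=\dist(\cdot,Y)$ and $\gamma=1/(16\sigma+8)$. For $y\notin Y$, put $n(y)=\lceil\rho(y)^{-4\gamma}\rceil$ and $v(y)=1-\log\rho(y)\ge1$. When $\rho(y)$ is small, the claim applies with $n=n(y)$ to the interval joining $y$ to a nearest point of $Y$. It gives
\begin{equation}\label{eq:shadow}
|Df^j(y)|\le\rho(y)^{-1/2},\qquad\rho(f^j(y))\le\rho(y)^{1/2}\qquad(0\le j\le n(y)).
\end{equation}
For the remaining $y$, the number $n(y)$ is bounded. So there is $C_1$ such that $\log|Df^j(y)|\le C_1v(y)$ for all $y\notin Y$ and $j\le n(y)$.

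If $\nu(Y)=1$, then $n\lambda(\nu)\le\log P_n$ for all $n$, so $\lambda(\nu)\le0$. Otherwise $\nu(Y)=0$. Take a $\nu$-typical point $x$, whose orbit avoids $Y$, and cut its orbit into consecutive pieces as follows. A piece starting at $y$ is \emph{short} if $v(f^j(y))\ge2v(y)$ for some $j<n(y)$, and its length is then the least such $j$. Otherwise it is \emph{full}, and its length is $n(y)$.

On a full piece starting at $y$ we have $\rho\ge\rho(y)^2/e$. So the sum of $\rho^\gamma$ over the piece is at least $e^{-\gamma}\rho(y)^{-2\gamma}\ge v(y)/C_2$, for a constant $C_2$. This piece and the run of short pieces just before it contribute at most
$$C_1v(y)\left(1+\tfrac12+\tfrac14+\cdots\right)=2C_1v(y)$$
to the logarithm of the derivative. Hence $\log|Df^n(x)|\le2C_1C_2\,S_n(\rho^\gamma)(x)$ whenever $n$ is the end of a full piece.

There are infinitely many full pieces. Otherwise \eqref{eq:shadow} would give $\rho(f^n(x))\to0$, contradicting $\int\rho\,d\nu>0$. Birkhoff's theorem now proves the lemma with $C=2C_1C_2$.
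\end{proof}

Let $F_0=1$, $F_1=2$ and $F_k=F_{k-1}+F_{k-2}$. For even $\ell$, the \emph{Fibonacci polynomial} is the map $f(x)=1-\xi x^\ell$ for which the closest returns of the critical point $c=0$ occur at the times $F_k$. It is non-renormalisable and has negative Schwarzian derivative. All its cycles are hyperbolic repelling, and it is transitive on its core $[1-\xi,1]$; see \cite{MS}. So after rescaling it lies in $\F$.

Write $c_n=f^n(0)$, $\delta_k=|c_{F_k}|$ and $U_k=[-\delta_k,\delta_k]$. We use the following known facts.
\begin{itemize}
\item[(F1)] The sequence $\delta_k$ is strictly decreasing, and $c_{F_k}$ and $c_{F_{k+2}}$ have opposite signs. For $k\ge4$, the map $f^{F_k-1}$ sends an interval containing $f(U_{k+1})$ diffeomorphically onto the open interval between $c_{F_{k-2}}$ and $c_{F_{k-4}}$. See Propositions 2.1 and 2.2 in the preprint version of \cite{BKNS}.
\item[(F2)] If $\ell$ is large enough, the ratios $\delta_{k+2}/\delta_k$ are bounded away from $0$ and $1$. These are the real bounds of \cite{BKNS}.
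\item[(F3)] The set $\omega(c)$ is a Cantor set, on which $f$ is semiconjugate to an irrational rotation by a map which is injective off a countable set \cite{LM}. In particular it carries a unique invariant probability measure.
\end{itemize}

\begin{lemma}\label{lem:fib}
If \textup{(F2)} holds, there are $A,\sigma\ge1$ such that $|Df^n|\le An^\sigma$ on $\omega(c)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $k\ge4$. By (F1), $f^{F_k-1}$ maps $f(U_{k+1})$ onto the interval between $c_{F_{k+2}}$ and $c_{F_k}$, which lies in $U_k$. By (F1), (F2) and the Koebe lemma \cite{MS}, its distortion there is bounded by a constant $K$ independent of $k$. Also $|f(U_{k+1})|=\xi\delta_{k+1}^\ell$, and $|Df|\le\xi\ell\delta_{k+1}^{\ell-1}$ on $U_{k+1}$. So there is $C\ge1$ such that
\begin{equation}\label{eq:return}
f^{F_k}(U_{k+1})\subset U_k,\qquad|Df^{F_k}|\le2K\ell\,\frac{\delta_k}{\delta_{k+1}}\le C\ \text{ on }U_{k+1}.
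\end{equation}

Give a segment of integers $[i,i+n)$ the \emph{weight} $|Df^n(c_i)|$, which is multiplicative under concatenation. Enlarge $C$ so that segments of length at most $F_5$ have weight at most $C$. For $k\ge4$, call $[i,i+F_k)$ a \emph{$k$-block} if $c_i\in U_{k+1}$. By \eqref{eq:return}, every block has weight at most $C$, and for $k\ge6$ a $k$-block splits into a $(k-1)$-block followed by a $(k-2)$-block. By induction, every initial or final segment of a $k$-block has weight at most $C^k$.

Suppose such a segment has length at most $n$. While $k\ge6$ and $F_{k-2}\ge n$, we may replace the block by its first or last sub-block. We end with $k=O(1+\log n)$, so the weight of the segment is at most $C^{O(1+\log n)}$.

Any segment $[i,i+n)$ with $i\ge0$ lies in the $k$-block $[0,F_k)$ for large $k$. Pass to sub-blocks for as long as one of them contains the segment. Either we reach a block of length at most $F_5$, or the segment is a final segment of one block followed by an initial segment of another. Thus $|Df^n(c_i)|\le C^{O(1+\log n)}$ uniformly in $i$. By continuity, the same bound holds on $\omega(c)$.
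\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
By Lemma~\ref{lem:fib}, we can apply Lemma~\ref{lem:freeze} to $Y=\omega(c)$. Let $\rho=\dist(\cdot,Y)$ and $t\ge t_0:=C+1$. By Ruelle's inequality, every ergodic $\nu$ satisfies
$$h_\nu-t\int\rho^\gamma\,d\nu\le-\int\rho^\gamma\,d\nu.$$
The right-hand side is negative unless $\nu$ is the measure in (F3), for which both sides vanish. So $P(-t\rho^\gamma)=0$, and this measure is the only equilibrium state. Its entropy is zero. Part (a), applied to $-t_0\rho^\gamma$, completes the proof.
\end{proof}

\section*{Appendix}

Here we supply the two proofs postponed in Section~\ref{sec:maps}.

\begin{proof}[Proof of Proposition~\ref{prop:conf}]
Theorems A and B of \cite{LR1} apply to exact multimodal maps with H\"older derivative and finite critical set, and to hyperbolic potentials of H\"older exponent $\gamma$. They give the measure $m$, the uniqueness of $\mu$, the relation $\mu\ll m$, and the following spectral gap.

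Let $\mathrm{osc}(g,\eps,x)$ be the essential oscillation of $g$ on $\{y:m([x,y])<\eps\}$. For a suitable $\eps_0>0$, let $H$ be the Banach space of $g\in L^1(m)$ with
$$\sup_{0<\eps\le\eps_0}\eps^{-\gamma}\int\mathrm{osc}(g,\eps,x)\,dm(x)<\infty.$$
It contains the $\gamma$-H\"older functions. On $H$, the operator $\mathcal Lg(x)=\sum_{f(y)=x}e^{\phi(y)}g(y)$ has $1$ as a simple eigenvalue, and the rest of its spectrum lies in a disc of radius less than $1$.

By conformality, $\mathcal L$ preserves integrals against $m$, does not increase the $L^1(m)$ norm, and fixes $\rho=d\mu/dm$. The spectral gap gives $g_0\in H$ with $\mathcal L^ng\to g_0\int g\,dm$ for all $g\in H$. By density, this holds in $L^1(m)$ for all $g\in L^1(m)$. Hence $\rho=g_0\in H$.

Since $\mathrm{osc}(\rho,\eps_0,x)$ is finite for a dense set of $x$, the function $\rho$ is essentially bounded. Suppose that its essential infimum were zero on every interval. Then $\rho(x)\le\mathrm{osc}(\rho,\eps,x)$ almost everywhere, which for small $\eps$ contradicts $\int\rho\,dm=1$. So $\rho\ge\kappa>0$ almost everywhere on some interval $J$. If $f^p(J)=I$, then $\rho=\mathcal L^p\rho\ge\kappa e^{-bp}$ almost everywhere.
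\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
\textbf{Case (N).} Here $|Df(x)|$ is comparable on $I$ to $\prod_{c\in\crit}|x-c|^{\ell_c-1}$. Let $N=\#\crit+1$. The interval $J$ contains an interval $J'$ of length $|J|/(3N)$ whose distance from $\crit$ is at least $|J'|$. For $x\in J$, $y\in J'$ and $c\in\crit$, we have $|x-c|\le(1+3N)|y-c|$. So $\inf_{J'}|Df|$ is at least a constant times $M$. This gives (i), since $e^{-b}M\le1$.

The set in (ii) is covered by the sets $\{x:2^{-i-1}\le\dist(x,\crit)\le2^{-i}\}$ with $0\le i\le O(k)$. Each has at most $2N$ components, and on a component each $|x-c|$ varies by a factor of at most $3$. This gives (ii).

\textbf{Case (S).} We use polynomial approximation, as in Yomdin's theory \cite{Y}. Fix an integer $p\ge2/\eta$. By equivalence of norms and rescaling, there is $A\ge1$ such that $|J'|\sup_{J'}|DR|\le A|R(J')|$ for all intervals $J'$ and all polynomials $R$ of degree at most $p$. By Taylor's theorem there is $\kappa\in(0,1)$ with the following property. For $0<M\le e^b$, on any interval of length at most $\kappa(e^{-b}M)^{\eta/2}$, the function $Df$ is within $M/(8A)$ of a polynomial $Q$ of degree less than $p$.

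For (i), take $J'\subset J$ of length $\kappa(e^{-b}M)^\eta|J|$ containing a point where $|Df|=M$. Taking for $R$ a primitive of $Q$, we get
$$\frac{7M}8\le\sup_{J'}|Q|\le A\,\frac{|f(J')|}{|J'|}+\frac M8.$$
So $|f(J)|\ge3M|J'|/(4A)$, as required.

For (ii), put $M=e^{b-k}$ and cut $I$ into $O(e^{\eta k/2})$ intervals of length at most $\kappa e^{-\eta k/2}$. Within each, $\{|Df|\ge M\}$ is covered by the sets $\{2^{i-1}M\le|Q|\le2^iM\}$ with $0\le i\le2k+1$. Each of these has at most $4p$ components, and on them $3/4\le|Df|/|Q|\le5/4$. The total number of components is $O(ke^{\eta k/2})=O(e^{\eta k})$.
\end{proof}

\end{document}
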